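\documentclass[a4paper,12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\law}{\mathscr L}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{{\rm(M$_\theta$)}}
\newcommand{\cA}{{\rm(A)}}
\newcommand{\cD}{{\rm(D)}}

\begin{document}

\title{Necessary and sufficient conditions for Dickman approximation
in quasi-logarithmic combinatorial structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour and Nietlispach (2011) gave sufficient conditions for the local Dickman
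approximation that underlies the theory of quasi-logarithmic structures. For bounded
weights, we show that it holds if and only if the weights have a positive Ces\`aro mean
and have positive lower density off the multiples of each prime. Given positive lower
density overall, the first condition alone is equivalent to a Poisson--Dirichlet limit
for the large components. If structures of all large sizes exist, the second alone is
equivalent to total variation approximation of the small components. The main tool is an
inequality that determines the total variation distance between the relevant sum and its
translates from the characteristic function, up to a logarithm that cannot be removed.
It also yields sharp exponents in the error bounds.
\end{abstract}

{\it Running head:} Conditions for Dickman approximation

\section{Introduction}

Let $(Z_j,\,j\ge1)$ be independent $\zz_+$-valued random variables, and put
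$T_{a,n}:=\sum_{a<j\le n}jZ_j$. For permutations, polynomials over finite fields and
many other random decomposable structures of size $n$, the numbers $C_j^{(n)}$ of
components of size $j$ are linked to such a sequence by the \emph{conditioning relation}
\[
 \law(C_1^{(n)},\dots,C_n^{(n)})=\law(Z_1,\dots,Z_n\mid T_{0,n}=n).
\]
Call $n$ \emph{admissible} if $\pr[T_{0,n}=n]>0$; limits concerning the structure are
taken through admissible $n$. Let $L_1^{(n)}\ge L_2^{(n)}\ge\cdots$ be the component
sizes, and set
\[
 \theta_j:=j\pr[Z_j=1],\qquad \eta_j:=j\ex[Z_j;\,Z_j\ge2].
\]
In a logarithmic structure, $\theta_j\to\theta>0$ and $\eta_j\to0$. The theory of
Arratia, Barbour and Tavar\'e (2003) [ABT] then centres on three limit relations, in
which $a_n=o(n)$:
\begin{gather}
 \sup_{r\ge nx}\bigl|n\pr[T_{a_n,n}=r]-p_\theta(r/n)\bigr|\to0\quad\text{for all }x>0,
 \label{LLT}\\
 n^{-1}(L_1^{(n)},L_2^{(n)},\dots)\to_d{\rm PD}(\theta),\label{PD}\\
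 \Delta_{a_n,n}\to0,\quad\text{where }
 \Delta_{a,n}:=\dtv\bigl(\law(C_1^{(n)},\dots,C_a^{(n)}),\law(Z_1,\dots,Z_a)\bigr).
 \label{FL}
\end{gather}
Here $p_\theta$ is the density of the Dickman distribution $P_\theta$, and
${\rm PD}(\theta)$ is the Poisson--Dirichlet distribution.

Barbour and Nietlispach (2011) [BN] asked what must be assumed for these relations to
survive when the $\theta_j$ do not converge. They proved \eqref{LLT}, and from it
\eqref{FL} and the first coordinate of \eqref{PD}, under a condition QLC with three
parts. The first restricts the probabilities $\pr[Z_j=l]$, $l\ge2$. The second requires
averages of the weights over long blocks to converge to $\theta$, uniformly in the
position of the block. The third requires pairs $(j,j+d)$ of weights bounded away from
zero to recur with uniformly bounded gaps, for every $d$ in a set $\{r,s,2s,4s,\dots\}$
with $r,s$ coprime. Under a stronger condition QLC2, their errors are bounded by
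unspecified powers of $(a+1)/n$.

In this paper, we find the exact conditions. We assume throughout that, for some
integer $K\ge1$,
\begin{equation}\label{standing}
 j\pr[Z_j=l]\le c_l\quad(j,l\ge1),\qquad \sum_{l\ge1}lc_l\le K,\qquad
 \frac1n\sum_{j\le n}\eta_j\to0.
\end{equation}
This is implied by QLC. The three conditions on the weights that matter are
\begin{align*}
 &\text{\cM}&&\lim_{n\to\infty} n^{-1}\textstyle\sum_{j\le n}\theta_j=\theta>0;\\
 &\text{\cA}&&\liminf_{n\to\infty} n^{-1}\textstyle\sum_{j\le n,\ \ell\nmid j}\theta_j>0
   \quad\text{for every prime }\ell;\\
 &\text{\cD}&&\liminf_{n\to\infty} n^{-1}\textstyle\sum_{j\le n}\theta_j>0.
\end{align*}
Each of the first two implies the third. We prove the following.
\begin{itemize}
\item \eqref{LLT} holds for all $a_n=o(n)$ if and only if \cM\ and \cA\ hold. There is
also an exact criterion for each individual sequence $a_n$ (Theorem~\ref{iff}). For
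$a_n=0$, \cM\ alone gives \eqref{LLT} with a periodic factor (Theorem~\ref{periodic}).
\item Under \cD, \eqref{PD} holds if and only if \cM\ holds (Theorem~\ref{large}).
No aperiodicity is needed.
\item Under \cD, if all large $n$ are admissible, \eqref{FL} holds for all $a_n=o(n)$ if
and only if \cA\ holds, and the rate is then a power of $a_n/n$ (Theorem~\ref{small}).
No convergence of the weights is needed.
\end{itemize}

As in [BN], the key quantity is $\dtv(\law(T_{a,n}),\law(T_{a,n}+d))$. Barbour and
P\'osfai (2010) showed that the coupling used in [BN] to bound it can lose a factor of
two in the exponent. They found the right exponent for constant Poisson weights, and
asked for other methods. Theorem~\ref{smooth} determines this distance for every
sequence satisfying \eqref{standing}, up to a logarithm which is sometimes really
present. It leads to upper and lower bounds for the error in \eqref{LLT}, augmented by
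an explicit discrepancy term, that agree up to logarithmic factors
(Theorem~\ref{rate}). We do not determine the exact power of the logarithm there. The
coupling of [BN], unlike our method, needs no upper bound on the weights.

The proof of Theorem~\ref{smooth} applies Parseval's identity to a logarithmic
derivative. This idea goes back to Hal\'asz (1968), and was used for combinatorial
structures by Manstavi\v cius (2009). The closest earlier statement that we know is the
pointwise Lipschitz estimate of Granville, Harper and Soundararajan (2015,
Proposition~4.1), of which Theorem~\ref{smooth} is an $\ell^1$ counterpart. The passage
from smoothness to local approximation by way of a Stein operator follows [ABT] and [BN].

Some special cases have been studied under other hypotheses. For Poisson $Z_j$ with
$0<\theta'\le j\ex Z_j\le\theta''$, Manstavi\v cius (2009; see also 2012) proved that
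$\Delta_{a,n}=O((a/n)^c)$. His 2009 argument gives $c<1/2$, with $c$ of order
$\theta'^2$ for small $\theta'$. Theorem~\ref{weak} shows that the exact order over this
class is $(a/n)^{\theta'\wedge1}$. Permutations with cycle lengths in a set of positive
density are treated by Yakymiv (2010), under an additional condition on pair
correlations. For Bernoulli $Z_j$ with means $1/j$, de la Bret\`eche and Tenenbaum
(2021) give the precise asymptotics of the $\ell^1$ error in the local limit theorem.

\section{An alternative to coupling}\label{sec2}

Constants $C$ depend only on $K$, and on $\theta$ where it appears. Constants
$C',c',\gamma$, and those implied by $O(\cdot)$, may depend on the laws of all the
$Z_j$. Sequences are extended by zero to $\zz$, and $\|t\|$ is the distance from $t$ to
$\zz$. For $0\le a<n$, write $T:=T_{a,n}$, $p(r):=\pr[T=r]$ and
$\varphi_{a,n}(t):=\ex e^{2\pi itT}$, and define
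\[
 D_d:=\dtv(\law(T),\law(T+d)),\quad M_d:=\max_t|\sin(\pi dt)\,\varphi_{a,n}(t)|,\quad
 \omega_{a,n}(h):=\max_{1\le d\le h}D_d.
\]
Note that $\ex T\le Kn$, that $D_d\le(1+d/h)\,\omega_{a,n}(h)$, and that
\begin{equation}\label{conc}
 \|p\|_\infty\le\max_s\pr[s<T\le s+d]\le D_d\qquad(d\ge1).
\end{equation}
By partial summation, if $0\le g_j\le A$ and $\sum_{j\le x}g_j\ge\kappa x$ for all
integers $x$ with $1\le y\le x\le n$, then
\begin{equation}\label{abel}
 \sum_{y<j\le n}g_j/j\ \ge\ \kappa\log(n/y)-2A.
\end{equation}
Under \cD, we fix $\delta>0$ with $\sum_{j\le x}\theta_j\ge\delta x$ for all large $x$.
Then
\begin{equation}\label{lowtail}
 \pr[T\le b]\le\prod_{b<j\le n}(1-\theta_j/j)\le C'(b/n)^\delta,\qquad a\vee1\le b\le n.
\end{equation}

We begin by showing that $p$ satisfies a recursion like that of a compound Poisson
distribution, though with signed weights.

\begin{lemma}\label{recursion}
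There are sequences $w$ on $\nn$ and $\rho\ge0$ on $\zz_+$ such that
\begin{equation}\label{rec}
 rp(r)=(w*p)(r)+\rho(r),\qquad r\in\zz,
\end{equation}
where $\|w\|_\infty\le2K$, $\|w\|_1\le2Kn$, and
\begin{gather}
 \sum_{m\ge1}|w(m)-\theta_m\one\{m\le n\}|\le C(a+1+\log n)+\sum_{j\le n}\eta_j,
 \label{wtheta}\\
 \sum_{r\le x}\rho(r)\le C\,\pr[T\le x]\quad\text{for all }x,\qquad
 \|\rho\|_\infty\le C\|p\|_\infty.\label{rho}
\end{gather}
If $a\ge4K$, then $\rho=0$. In every case, $rp(r)\le C$ for all $r$.
\end{lemma}

\begin{proof}
Let $c(z):=\sum_lc_lz^l$. For $j>4K$, we have $\pr[Z_j=0]\ge3/4$, and we write
$G_j(z):=\ex z^{Z_j}=\pr[Z_j=0](1+B_j(z))$. The series
\[
 \sum_{l\ge1}w_{jl}z^l:=\frac{jzG_j'(z)}{G_j(z)}=\frac{jzB_j'(z)}{1+B_j(z)}
\]
is majorized coefficientwise by $\frac43zc'(z)/\{1-c(z)/(3K)\}$, which does not depend
on $j$, and whose value at $1$ is at most $2K$. Let $w(m)$ be the sum of the $w_{jl}$
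with $jl=m$ and $a\vee4K<j\le n$. The bounds on $\|w\|_\infty$ and $\|w\|_1$ follow.

In the $\ell^1$ norm of coefficients, $1-G_j$ has norm at most $2K/j\le1/2$, so that
$1/G_j-1$ has norm at most $4K/j$. Also $jzG_j'$ has norm at most $K$, and
$jzG_j'-\theta_jz$ has norm $\eta_j$. Hence
$\sum_l|w_{jl}-\theta_j\one\{l=1\}|\le\eta_j+4K^2/j$, which gives \eqref{wtheta}.

Let $Y$ be the sum of the terms $jZ_j$ of $T$ with $j\le4K$, so that $\ex Y\le4K^2$, and
let $T':=T-Y$. Differentiating $\ex z^T=\ex z^Y\ex z^{T'}$ gives \eqref{rec}, with
$\rho(r)=\ex[Y;\,T=r]$. Given $T'$, the indicator of $\{T\le x\}$ decreases in $Y$, so
that $\ex[Y;\,T\le x]\le\ex Y\,\pr[T\le x]$. Finally,
$\rho(r)\le\ex Y\max_s\pr[T'=s]$, whereas
$\|p\|_\infty\ge\max_y\pr[Y=y]\max_s\pr[T'=s]$, and $\max_y\pr[Y=y]\ge1/C$ by Markov's
inequality.
\end{proof}

\begin{theorem}\label{smooth}
For all $0\le a<n$ and $1\le d\le n$,
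\[
 M_d\ \le\ D_d\ \le\ CM_d\log\frac{en}{a\vee d}.
\]
If \cD\ holds, then also $D_d\le C'M_d\log(e/M_d)$.
\end{theorem}

\begin{proof}
Let $f(r):=p(r)-p(r-d)$ and $F(z):=\sum_rf(r)z^r=(1-z^d)\ex z^T$. Then
$\|f\|_1=2D_d$ and $\max_{|z|=1}|F(z)|=2M_d$, which gives the lower bound.

By the maximum principle, $|F|\le2M_d$ on the unit disc. Taking $z=0$ and $z=e^{-1/R}$
yields $p(0)\le2M_d$ and
\begin{equation}\label{maxp}
 (d/R)\,\pr[T\le2R]\le CM_d,\qquad R\ge d.
\end{equation}
We use this with $R=Kn$ and with $R=d$. Since $T$ takes no values in $[1,a]$, we obtain
\begin{equation}\label{floor}
 d/n\le CM_d,\qquad \pr[T\le a\vee d]\le CM_d.
\end{equation}

From \eqref{rec},
\[
 rf(r)=(w*f)(r)+\rho(r)-\rho(r-d)-dp(r-d).
\]
Let $R\ge d$ be an integer. For $r\le2R$, we may replace $w$ here by
$w_R:=w\one_{[1,2R]}$, and Parseval's identity gives
$\|w_R*f\|_2\le2M_d\|w_R\|_2\le CM_d(R\wedge n)^{1/2}$. By Cauchy--Schwarz and
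\eqref{rho},
\[
 \sum_{R<r\le2R}|f(r)|\le R^{-1/2}\|w_R*f\|_2+\frac{Cd}R\pr[T\le2R]
 \le CM_d\,(1\wedge n/R)^{1/2}.
\]
In the last step, we used \eqref{maxp} if $R\le n$, and \eqref{floor} if $R>n$. Summing
over $R=2^kb$, $k\ge0$, shows that, for any integer $b\in[d,n]$,
\begin{equation}\label{master}
 D_d\le\pr[T\le b]+CM_d\log(en/b).
\end{equation}
The first upper bound follows from \eqref{floor}, with $b=a\vee d$. For the second, take
$b=a\vee d\vee\lfloor nM_d^{1/\delta}\rfloor$, and use \eqref{lowtail} as well.
\end{proof}

Taking $b=a\vee h$ in \eqref{master} shows in the same way that, for $1\le h\le n$,
\begin{equation}\label{omega}
 \max_{d\le h}M_d\ \le\ \omega_{a,n}(h)\ \le\ C\max_{d\le h}M_d\,\log\frac{en}{a\vee h}.
\end{equation}

The logarithm cannot be omitted. Let $s_j=\pm1$ be the Rudin--Shapiro signs, for which
$|\sum_{j\le k}s_jz^j|\le5\sqrt k$ on $|z|=1$ (Rudin 1959). Then
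$G(z):=\sum_{j\le n}s_jz^j/j$ is bounded there, uniformly in $n$. Take $a=0$, $d=1$ and
$Z_j\sim{\rm Po}((1+\eps s_j)/j)$, with $0<\eps<1$. Then $p(0)\asymp1/n$, and
\[
 F(z)=p(0)\,e^{\eps G(z)}\cdot(1-z)\exp\Bigl\{\sum_{j\le n}z^j/j\Bigr\}.
\]
The factor after the dot is bounded on the circle, so that $M_1=O(1/n)$. Its Taylor
series is $1+O(z^{n+1})$, so that $f(r)=p(0)b(r)$ for $r\le n$, where
$\sum_rb(r)z^r=e^{\eps G(z)}$. For such $r\ge1$, we have
$rb(r)-\eps s_r=\eps\,(s*(b-\one_{\{0\}}))(r)$. Since $|e^{\eps G}-1|\le C\eps$, the
Parseval argument above gives $\sum_{R<r\le2R}|b(r)-\eps s_r/r|\le C\eps^2$ for
$2R\le n$. For small fixed $\eps$, each dyadic block thus contributes at least $\eps/4$
to $\sum|b(r)|$, and $D_1\asymp n^{-1}\log n$.

We can now characterize the sequences for which $T_{a,n}$ is smooth.

\begin{theorem}\label{power}
The following are equivalent:
\begin{enumerate}
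\item[\rm(i)] \cA\ holds;
\item[\rm(ii)] for some $\gamma>0$, $D_d\le C'\{(a+d)/n\}^\gamma$ for all $0\le a<n$ and
$d\ge1$;
\item[\rm(iii)] $D_1\to0$ as $n\to\infty$, for every choice of $a=a_n=o(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under \cA, Lemma~\ref{arcs} gives $|\varphi_{a,n}(t)|\le C'\{(a+1/\|t\|)/n\}^{c'}$,
where we may suppose that $c'\le1$. Since $|\sin\pi dt|\le\pi(1\wedge d\|t\|)^{c'}$, it
follows that $M_d\le C'\{(a+d)/n\}^{c'}$. Theorem~\ref{smooth} gives (ii) for any
$\gamma<c'$. Clearly, (ii) implies (iii).

If \cA\ fails for $\ell$, then
$\eps_n:=n^{-1}\{1+\sum_{j\le n,\,\ell\nmid j}(\theta_j+\eta_j)\}\to0$ along a
subsequence. Along it, with $a_n:=\lceil n\eps_n^{1/2}\rceil$,
\begin{equation}\label{lattice}
 \pr[\ell\nmid T_{a_n,n}]\le\sum_{a_n<j\le n,\ \ell\nmid j}\ex Z_j\le\eps_n^{1/2}\to0.
\end{equation}
Hence $D_1\to1$ along the subsequence, and (iii) fails.
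\end{proof}

For a single sequence $a_n$, it is enough to examine fixed rational frequencies.

\begin{theorem}\label{single}
Assume \cD, and let $a=a_n=o(n)$ and $q\in\nn$. Suppose that $\varphi_{a_n,n}(t)\to0$
for every rational $t\notin q^{-1}\zz$. Then $D_{d_n}\to0$ for every sequence $d_n=o(n)$
of positive multiples of $q$.
\end{theorem}

\begin{proof}
By Theorem~\ref{smooth}, it suffices to show that $M_{d_n}\to0$. Fix $L>1$, and let $Q$
be as in Lemma~\ref{arcs}. If $t$ is further than $L/n$ from all rationals with
denominator at most $Q$, then $|\varphi_{a,n}(t)|\le C'(a/n+1/L)^{c'}$. If $t$ is within
$L/n$ of $q^{-1}\zz$, then $|\sin\pi d_nt|\le\pi Ld_n/n$. Otherwise, $t$ is within $L/n$
of one of finitely many rationals $t_0\notin q^{-1}\zz$, modulo $1$. With
$m:=\lfloor n/L^2\rfloor$, we then have, for large $n$,
\[
 |\varphi_{a,n}(t)|\le|\varphi_{a,m}(t)|\le|\varphi_{a,m}(t_0)|+\frac{2\pi L}n\ex T_{a,m}
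 \le\frac{|\varphi_{a,n}(t_0)|}{\prod_{m<j\le n}(1-2K/j)}+\frac{2\pi K}L,
\]
and the product is bounded away from zero. Hence
$\limsup M_{d_n}\le C'L^{-c'}+2\pi K/L$, and $L$ is arbitrary.
\end{proof}

\section{Local approximation by the Dickman distribution}

We use the following properties of $P_\theta$ [ABT, Section~4.2]. Its Laplace transform
is $\exp\{-\theta\int_0^1(1-e^{-sy})y^{-1}dy\}$. Its density is continuous on
$(0,\infty)$, is proportional to $x^{\theta-1}$ on $(0,1]$, and satisfies
\begin{equation}\label{delay}
 xp_\theta(x)=\theta P_\theta\{(x-1,x]\}.
\end{equation}
In particular, $xp_\theta'(x)=(\theta-1)p_\theta(x)-\theta p_\theta(x-1)$ for $x>1$, so
that $p_\theta$ has bounded variation on $[1,\infty)$. We measure the error in
\eqref{LLT} by
\[
 \cE_{a,n}:=\sup_{r\ge1}\ \frac rn\,\bigl|n\pr[T_{a,n}=r]-p_\theta(r/n)\bigr|.
\]
Together with \eqref{omega}, the next theorem expresses this error in terms of the
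characteristic function.

\begin{theorem}\label{rate}
Let $\theta>0$ and $0\le a<n$, and let $h\le n$ be an integer such that
\begin{equation}\label{hdef}
 h\ \ge\ a+1+\log n+\max_{k\le n}\Bigl|\sum_{j\le k}(\theta_j-\theta)\Bigr|
 +\sum_{j\le n}\eta_j.
\end{equation}
Then, with $\omega:=\omega_{a,n}(h)$,
\[
 \frac{\omega}{C\log(e/\omega)}\ \le\ \cE_{a,n}+(h/n)^{\theta\wedge1}\ \le\ C\omega.
\]
\end{theorem}

\begin{proof}
Write $\beta:=\theta\wedge1$. For $h\le b\le n$, partial summation shows that
$\sum_{b<j\le n}\pr[Z_j\ne0]$ is within $C$ of $\theta\log(n/b)$. Hence
\begin{equation}\label{tail2}
 \pr[T\le b]\le C(b/n)^\theta.
\end{equation}
For $b=n\wedge2Kh$, it also follows that
$\pr[T\le2Kb]\ge\frac12\pr[T_{b,n}=0]\ge(h/n)^\theta/C$, and the left side is at most
$C\omega$, by \eqref{conc}. With \eqref{floor}, this proves that
$(h/n)^\beta\le C\omega$.

For a sequence $f$ on $\zz_+$, define
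\begin{equation}\label{stein}
 \cS f(r):=rf(r)-\theta\sum_{j=1}^nf(r-j),\qquad
 \sigma(f):=\|\cS f\|_\infty+n^{-1}\|\cS f\|_1.
\end{equation}
By \eqref{rec}, $\cS p=u*p+\rho$, where $u:=w-\theta\one_{[1,n]}$. By \eqref{wtheta} and
\eqref{hdef}, both parts of Lemma~\ref{average} apply to $u$, with $q=1$ and $A=C$.
Using \eqref{rho} and \eqref{conc} for $\rho$, we get $\sigma(p)\le C\omega$.

Now let $I_r:=((r-1)/n,r/n]$ and $\tilde p(r):=P_\theta\{I_r\}$, so that
$\|\tilde p\|_\infty\le Cn^{-\beta}$. For $x\in I_r$, \eqref{delay} gives
\[
 \Bigl|xp_\theta(x)-\theta\sum_{j=1}^n\tilde p(r-j)\Bigr|
 \le\theta\{\tilde p(r)+\tilde p(r-n)\},
\]
and also $|r\tilde p(r)-n\int_{I_r}xp_\theta(x)\,dx|\le\tilde p(r)$. Hence
$|\cS\tilde p(r)|$ and $|r\tilde p(r)-(r/n)p_\theta(r/n)|$ are both at most
$C\{\tilde p(r)+\tilde p(r-n)\}$. In particular,
$\sigma(\tilde p)\le Cn^{-\beta}\le C\omega$. Lemma~\ref{stable}, applied to
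$p-\tilde p$, completes the proof of the upper bound.

For the lower bound, let $\cE:=\cE_{a,n}+(h/n)^\beta$. We may suppose that
$\cE\le4^{-\beta}$. Put $b:=\lceil n\cE^{1/\beta}\rceil\in[h,n/2]$ and $B:=n/\cE$, and
let $d\le h$. In $2D_d=\sum_r|p(r)-p(r-d)|$, the terms with $r\le2b$ or $r>B$ contribute
at most $C\cE$, by \eqref{tail2} and Markov's inequality. The others contribute at most
\[
 \sum_{2b<r\le B}\frac{3\cE}r
 +\frac1n\sum_{r>2b}\Bigl|p_\theta\Bigl(\frac rn\Bigr)-p_\theta\Bigl(\frac{r-d}n\Bigr)\Bigr|
 \le C\cE\log\frac e\cE+\frac hn\,V,
\]
where $V\le C(h/n)^{\beta-1}$ is the variation of $p_\theta$ on $[h/n,\infty)$. Thus
$\omega\le C\cE\log(e/\cE)$. This implies that $\log(e/\cE)\le C\log(e/\omega)$, and the
lower bound follows.
\end{proof}

For the converse results, we need to describe the weights when \cM\ fails. Say that a
subsequence of $n$'s has \emph{profile} $\chi\colon(0,\infty)\to[0,K]$ if, along it,
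$n^{-1}\sum_{j\le nx}\theta_j\to\int_0^x\chi$, locally uniformly in $x$. By the
Arzel\`a--Ascoli theorem, every subsequence contains one with a profile. Hence \cM\
holds if every profile equals $\theta$ a.e.\ on $(0,1)$. Under \cD, we have
$\int_0^x\chi\ge\delta x$ for all $x$.

For $s>0$, the quantity $1-\ex e^{-sjZ_j/n}$ is at most $sK/n$, and is within
$s\eta_j/n$ of $\theta_j(1-e^{-sj/n})/j$. So, along a subsequence with profile $\chi$,
and for any $a_n=o(n)$,
\begin{equation}\label{global}
 n^{-1}T_{a_n,n}\to_dX_\chi,\qquad
 \ex e^{-sX_\chi}=\exp\Bigl\{-\int_0^1(1-e^{-sy})\frac{\chi(y)}y\,dy\Bigr\}.
\end{equation}

\begin{theorem}\label{iff}
Let $\theta>0$.
\begin{enumerate}
\item[\rm(a)] For a given sequence $a_n=o(n)$, \eqref{LLT} holds if and only if \cM\
holds and, for every $q\in\nn$, the law of $T_{a_n,n}$ modulo $q$ converges to the
uniform law.
\item[\rm(b)] \eqref{LLT} holds for all $a_n=o(n)$ if and only if \cM\ and \cA\ hold. In
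that case, $\cE_{a,n}=O((h/n)^\gamma)$ for some $\gamma>0$, with $h$ as in
Theorem~\ref{rate}.
\end{enumerate}
\end{theorem}

\begin{proof}
Under \cM, we can take $h=o(n)$ in \eqref{hdef}. Sufficiency then follows from
Theorem~\ref{rate}, using Theorem~\ref{single} with $q=1$ for (a), and
Theorem~\ref{power} for (b).

Conversely, \eqref{LLT} and Scheff\'e's lemma show that $x\mapsto np(\lceil nx\rceil)$
converges to $p_\theta$ in $L^1(\mathbb R)$. Thus $n^{-1}T_{a_n,n}\to_dP_\theta$. By
\eqref{global} and the uniqueness of the L\'evy measure, every profile equals $\theta$
a.e.\ on $(0,1)$, so that \cM\ holds. Since translation is continuous in $L^1$, we also
have $D_1\to0$. This gives uniformity modulo each $q$, because $M_1\le D_1$. In case
(b), it gives \cA, by Theorem~\ref{power}.
\end{proof}

These conditions are all implied by QLC. Under QLC, the $j\ex Z_j$ are bounded,
$\eta_j\to0$, and \cM\ holds. Moreover, $Z_j$ is a sum of $r_j$ independent terms, each
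equal to $k\ge1$ with probability at most $b_k/(jr_j)$, where $\sum kb_k<\infty$. Hence
the coefficients of $\exp\{\sum b_kz^k\}$ serve as the $c_l$ in \eqref{standing}.
Finally, a prime $\ell$ fails to divide some $d\in\{r,s\}$, and then it cannot divide
both members of a pair $(j,j+d)$. This gives \cA. Under QLC2, one can take
$h=O(a+n^{1-c'})$.

For $a=0$, aperiodicity can be dispensed with. Assume \cD, and consider the integers
$q\ge1$ such that $\sum_j\pr[q\nmid jZ_j]<\infty$. For these, Kronecker's lemma gives
\begin{equation}\label{kron}
 \sum_{j\le n,\ q\nmid j}\theta_j=o(n),
\end{equation}
so that $q\le K/\delta$. The set of such $q$ is closed under least common multiples, so
all its elements divide the largest. We call this largest $q$ the \emph{period}; under
\cA, it is $1$. Modulo the period, the sum $U:=\sum_jjZ_j$ has a.s.\ only finitely many
non-zero terms, and we set $\nu(r):=q\,\pr[U\equiv r \bmod q]$.

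\begin{theorem}\label{periodic}
Assume \cD. For any profile $\chi$, the random variable $X_\chi$ has a density $f_\chi$
that is continuous and positive on $(0,\infty)$, and, along the corresponding
subsequence,
\[
 \sup_{r\ge1}\ \frac rn\,\bigl|n\pr[T_{0,n}=r]-\nu(r)f_\chi(r/n)\bigr|\to0.
\]
Under \cM, this holds along the whole sequence, with $f_\chi=p_\theta$. In any case,
$\nu(n)$ and $n\pr[T_{0,n}=n]$ are bounded away from zero over large admissible $n$.
\end{theorem}

\begin{proof}
Let $q$ be the period. If $t\notin q^{-1}\zz$ is rational, with reduced denominator
$k$, then $\sum_j\pr[k\nmid jZ_j]=\infty$. Since
\[
 |\ex e^{2\pi itjZ_j}|^2\le1-2\pr[Z_j=0]\,\pr[k\nmid jZ_j]\,(1-\cos(2\pi/k)),
\]
we have $\varphi_{0,n}(t)\to0$. By Theorem~\ref{single} and a diagonal argument,
\[
 \vartheta(\eps):=\limsup_{n\to\infty}\ \max\{D_d\colon q\mid d,\ d\le q\lceil\eps n\rceil\}
 \to0\quad\text{as }\eps\to0.
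\]

By \eqref{lowtail} and the bound $rp(r)\le C$, the limit $X_\chi$ has a density $f$. Put
$\chi_1:=\chi\one_{(0,1]}$ and $g:=\chi_1*f$, a continuous function. Choose a continuous
$\psi$, supported in $(0,1)$, with $0\le\psi\le K$ and $\int|\psi-\chi_1|\le\eps$. By
\eqref{wtheta} and \eqref{kron}, the partial sums of
$u(m):=w(m)-q\psi(m/n)\one\{q\mid m\}$ in each residue class modulo $q$ are eventually
bounded by $2\eps n$. Hence \eqref{rec}, \eqref{rho}, \eqref{conc} and
Lemma~\ref{average}(i), with $h=q\lceil\eps n\rceil$, give
\[
 \limsup\ \sup_r\bigl|rp(r)-q\,\ex[\psi((r-T)/n);\,T\equiv r\bmod q]\bigr|
 \le C'\vartheta(\eps).
\]
Splitting the sum $T$ at $j=\lfloor\sqrt n\rfloor$ shows that $(T/n,\,T\bmod q)$
converges in law to $(X_\chi,U)$, with independent coordinates. Since $\psi$ is
uniformly continuous, the term subtracted from $rp(r)$ is therefore
$\nu(r)(\psi*f)(r/n)+o(1)$, uniformly in $r$. For any $N$, we also have
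$\|\psi*f-g\|_\infty\le N\eps+K\int_{\{f>N\}}f$. Letting $\eps\to0$ and then
$N\to\infty$, we conclude that $rp(r)=\nu(r)g(r/n)+o(1)$, uniformly in $r$. As $\nu$ has
average $1$, the continuous function $f_\chi(y):=g(y)/y$ is a version of $f$.

It remains to prove positivity. We have
$yf_\chi(y)=\int_0^y\chi_1(s)f_\chi(y-s)\,ds$. So, if $f_\chi(y)=0$, then
$f_\chi(y-s)=0$ for every $s<y$ in the support of $\chi_1(s)\,ds$. By \cD, this support
contains arbitrarily small $s>0$. By iteration and continuity, $f_\chi$ then vanishes on
$(0,y)$. However, $X_\chi$ is the sum of the points of a Poisson process with intensity
$\chi_1(s)/s$. With positive probability, no point exceeds $y/(2K)$, and the sum of the
points below this level has mean at most $y/2$. Hence $\pr[X_\chi<y]>0$, a contradiction.

If $n>K$ is admissible, then
$\nu(n)\ge\pr[T_{0,n}=n]\prod_{j>n}\pr[q\text{ divides }jZ_j]>0$, and $\nu$ takes only
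finitely many values. The last assertion follows by passing to subsequences.
\end{proof}

\section{Quasi-logarithmic structures}

We now show that the large and the small components each respond to just one of the two
conditions in Theorem~\ref{iff}(b).

\subsection{The sizes of the large components}

Exponential tilting of the $Z_j$ can make the $\theta_j$ tend to zero without changing
the structure. A converse theorem thus needs some normalization, which \cD\ provides.

\begin{theorem}\label{large}
Assume \cD, and let $\theta>0$. The following are equivalent: {\rm(i)} \cM;
{\rm(ii)} \eqref{PD}; {\rm(iii)} $n^{-1}L_1^{(n)}$ converges in law to the first
coordinate of ${\rm PD}(\theta)$.
\end{theorem}

\begin{proof}
Assume (i). Fix $x\in(0,1)$, and let $m:=\lfloor nx\rfloor$. The point process $\Pi_n$
with $Z_j$ points at $j/n$, $m<j\le n$, converges in law to the Poisson process $\Pi$ on
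$[x,1]$ with intensity $\theta/s$. Let $\Sigma$ be the sum of the points of $\Pi$; its
law consists of an atom at $0$ and a bounded density. Conditioning on $T_{0,n}=n$
changes the law of $\Pi_n$ by the density
\[
 g_n:=\pr[T_{0,n}=n\mid T_{m,n}]\big/\pr[T_{0,n}=n].
\]
Apply Theorem~\ref{periodic} to $T_{0,m}$ and to $T_{0,n}$. With probability tending to
$1$, the period divides $T_{m,n}$, and then the factors $\nu(n)$ cancel. Hence
\[
 (\Pi_n,g_n)\to_d(\Pi,g),\qquad g:=\frac{p_\theta((1-\Sigma)/x)}{x\,p_\theta(1)}.
\]
If $X\sim P_\theta$ is independent of $\Sigma$, then $\Sigma+xX\sim P_\theta$. Its
density $y\mapsto x^{-1}\ex p_\theta((y-\Sigma)/x)$ is continuous for $y>0$, so that
$\ex g=1=\ex g_n$. Thus the $g_n$ are uniformly integrable, and the conditional law of
$\Pi_n$ has a limit depending only on $\theta$ and $x$. For $Z_j\sim{\rm Po}(\theta/j)$,
\eqref{PD} is the theorem of Kingman (1977). The limit is therefore the law of the
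points of ${\rm PD}(\theta)$ in $[x,1]$. Since $x$ is arbitrary, (ii) follows, and (iii)
is then immediate.

Now assume (iii). Take a subsequence with profile $\chi$, and let
$p(r):=\pr[T_{0,n}=r]$. Fix $u\in(0,1)$, and choose $N$ with $|N-un|\le q$ and
$\nu(N)>0$, where $q$ is the period. By Theorem~\ref{periodic}, $N$ is admissible for
large $n$, and
\[
 \pr[L_1^{(N)}=j]=\frac{\theta_j}{j\,\pr[Z_j=0]}\,\frac{p(N-j)}{p(N)},\qquad N/2<j\le N.
\]
Sum over $j/n$ in a compact subinterval of $(u/2,u)$, using Theorem~\ref{periodic} and
\eqref{kron}. The limit in (iii) has density $\theta x^{-1}(1-x)^{\theta-1}$ on
$(1/2,1)$, and so
\[
 \chi(x)f_\chi(u-x)/f_\chi(u)=\theta(1-x/u)^{\theta-1}\quad\text{for a.e. }x\in(u/2,u).
\]
Thus $\chi$ has a continuous positive version on $(0,1)$. With
$H(u):=\log\{u^{1-\theta}f_\chi(u)\}$, it satisfies
\[
 \log(\chi(x)/\theta)=H(x+y)-H(y),\qquad 0<y<x,\quad x+y<1.
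\]
Applying $\partial^2/\partial x\,\partial y$ in the sense of distributions gives $H''=0$
on $(0,1)$. Hence $\chi(x)=\theta e^{cx}$ there, for some real $c$. For each $L\in\nn$,
the subsequence $Ln$ has profile $\chi(L\,\cdot)$, so the same formula holds a.e.\ on
$(0,\infty)$. The bounds $\delta x\le\int_0^x\chi\le Kx$ force $c=0$, and (i) follows.
\end{proof}

\subsection{The spectrum of small components}

\begin{theorem}\label{small}
For every admissible $n$ and $1\le a<n$,
\begin{equation}\label{FLbound}
 \Delta_{a,n}\le\frac{C\,\omega_{a,n}(a)}{n\pr[T_{0,n}=n]}.
\end{equation}
If \cA\ holds, then all large $n$ are admissible, and $\Delta_{a,n}=O((a/n)^\gamma)$ for
some $\gamma>0$. Conversely, if \cD\ holds, all large $n$ are admissible, and \eqref{FL}
holds for all $a_n=o(n)$, then \cA\ holds.
\end{theorem}

\begin{proof}
Let $S:=T_{0,a}$, $p(r):=\pr[T_{a,n}=r]$ and $\omega:=\omega_{a,n}(a)$. Conditioning
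changes the law of $(Z_1,\dots,Z_a)$ by the density $p(n-S)/\ex p(n-S)$. Hence
\[
 \pr[T_{0,n}=n]\,\Delta_{a,n}=\tfrac12\ex|p(n-S)-\ex p(n-S)|\le\ex|p(n-S)-p(n)|.
\]
Applying \eqref{rec} at $n-k$ and at $n$ gives, for all $k\ge1$,
\[
 n|p(n-k)-p(n)|\le4KD_k+\|\rho\|_\infty+kp(n-k)\le C(1+k/a)\omega+kp(n-k).
\]
Now $\ex S\le Ka$, and $\ex\{Sp(n-S)\}=(v*p)(n)$, where $v(k):=k\pr[S=k]$. We have
$\|v\|_1\le Ka$, and $\|v\|_\infty\le C$ by Lemma~\ref{recursion}. So
Lemma~\ref{average}(i), with $h=a$, gives $(v*p)(n)\le C\omega$. This proves
\eqref{FLbound}. The assertions under \cA\ follow from Theorems \ref{power}
and~\ref{periodic}.

For the converse, suppose that \cA\ fails for $\ell$, and take the subsequence and
$a=a_n\to\infty$ as in \eqref{lattice}. Choose $N\in\{n,n+1\}$ such that
$\pr[\ell\nmid N-S]\ge1/2$, and consider \eqref{rec} for $T=T_{a,N}$ and $\ell\nmid r$.
For large $n$, we have $\rho=0$. The terms $w(m)p(r-m)$ with $\ell\mid m$ contribute at
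most $2K\pr[\ell\nmid T]=o(1)$. By \eqref{wtheta}, $\sum_{\ell\nmid m}|w(m)|=o(n)$. So,
for any fixed $x>0$, the other terms contribute at most
$2K\pr[T\le xn]+o(n)\,C/(xn)$. By \eqref{lowtail}, it follows that $rp(r)\to0$,
uniformly over $r$ not divisible by $\ell$.

The event $\{\ell\nmid N-S,\ S\le N/2\}$ has probability at least $1/2-o(1)$. Its
conditional probability given $T_{0,N}=N$ tends to zero, since $N\pr[T_{0,N}=N]$ is
bounded below. Hence $\Delta_{a,N}\ge1/2-o(1)$, contradicting \eqref{FL}.
\end{proof}

For the weakly logarithmic assemblies of Manstavi\v cius (2009), the bound
\eqref{FLbound} has the best possible order.

\begin{theorem}\label{weak}
Let $0<\theta'<\theta''$ and $1\le a\le n/2$. Then
\[
 \sup\Delta_{a,n}\asymp(a/n)^{\theta'\wedge1},
\]
where the supremum is over all Poisson sequences with $\theta'\le j\ex Z_j\le\theta''$,
and the implied constants depend only on $\theta'$ and $\theta''$.
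\end{theorem}

\begin{proof}
All constants in this proof depend only on $\theta'$ and $\theta''$. We may take
$c_l=(\theta'')^l/l!$. With $m:=\lfloor n/(2K)\rfloor$, the Poisson recursion gives
\[
 n\pr[T_{0,n}=n]\ge\theta'\,\pr[T_{0,n}<n]\ge\tfrac12\theta'\,\pr[T_{m,n}=0]\ge1/C.
\]
Let $\beta:=\theta'\wedge1$. As in Barbour and P\'osfai (2010), removing an independent
summand can only increase $\omega_{a,n}(a)$, so it suffices to bound this quantity when
$Z_j\sim{\rm Po}(\beta/j)$. Then $rp(r)=\beta\sum_{a<j\le n}p(r-j)$, so that
$f(r):=p(r)-p(r-1)$ satisfies
\[
 rf(r)\le p(r-a-1)-p(r-1)=-\sum_{k=1}^af(r-k).
\]
Let $V^\pm:=\sum_{r>2a}f(r)^\pm$ and $P:=\pr[T\le3a]\le C(a/n)^\beta$. Using the middle
expression for $r\le3a$ and the last for $r>3a$, we get $V^+\le P/(2a)+V^-/3$. Also
$V^--V^+=p(2a)\le P/(2a)$. Thus $V^+\le P/a$, and, for $d\le a$,
\[
 D_d=\sum_r\{p(r)-p(r-d)\}^+\le P+dV^+\le2P.
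\]
The upper bound now follows from \eqref{FLbound}.

For the lower bound, we compare the sequence $j\ex Z_j=\theta'$ with two others. First,
taking $j\ex Z_j=\theta'(\theta''/\theta')^{j/n}$ for $j\le n$ leaves the structure of
size $n$ unchanged, but alters $\pr[Z_j=0,\ a/2<j\le a]$ by at least $a/(Cn)$. Hence
$\sup\Delta_{a,n}\ge a/(Cn)$.

Secondly, raise $j\ex Z_j$ to $\theta''$ for $j>n-a$ only, which does not affect
$(Z_1,\dots,Z_a)$. In the original structure, a component larger than $n-a$ exists with
probability
\[
 \sum_{n-a<j\le n}\frac{\theta'}j\binom{n-j+\theta'-1}{n-j}\Big/\binom{n+\theta'-1}n
 \asymp(a/n)^{\theta'}.
\]
This event excludes $\{\sum_{j\le a}jC_j^{(n)}\ge a\}$. The change therefore multiplies
the probability of the latter event by $1-\alpha$, where $\alpha\asymp(a/n)^{\theta'}$.
So the two values of $\Delta_{a,n}$ have sum at least
$\alpha\,\pr[T_{0,a}\ge a]\ge\alpha/C$.
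\end{proof}

\subsection{Additive arithmetic semigroups and other examples}

In the semigroups of [BN, Section~4.3], the $Z_j$ are negative binomial, and
\[
 \theta_j=\theta+\sum_{l=1}^L\lambda_l\cos(2\pi f_lj-\phi_l)+o(1),
\]
where the $f_l\in(0,1/2]$ may be taken to be distinct. Since \cM\ holds, so does
\eqref{PD}. This includes the case $\theta_j=\theta(1+\cos\pi j)+o(1)$, which [BN] had
to exclude.

The exponents can also be computed. Let $m(t):=\min\{n,1/\|t\|\}$, so that
$\sum_{j\le n}j^{-1}\cos(2\pi jt-\phi)=\cos\phi\,\log m(t)+O(1)$. Here
$-\log|\varphi_{0,n}(t)|=\sum_{j\le n}\theta_j(1-\cos2\pi jt)/j+O(1)$, and hence,
uniformly in $t$,
\[
 |\varphi_{0,n}(t)|=n^{-\theta+o(1)}\,m(t)^\theta
 \prod_l\{m(t-f_l)m(t+f_l)\}^{\frac12\lambda_l\cos\phi_l}.
\]
For $a=0$, Theorem~\ref{smooth} thus gives
\[
 D_1=n^{-\gamma+o(1)},\qquad
 \gamma:=\min\bigl\{1,\ \theta,\ \min_l(\theta-\tfrac12\lambda_l\cos\phi_l)\bigr\},
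\]
with the factor $\frac12$ omitted if $f_l=1/2$. If the error in the formula for
$\theta_j$ is $O(1/j)$, we can take $h=O(\log n)$ in Theorem~\ref{rate}. Then
$\cE_{0,n}\le n^{-\gamma+o(1)}$, with equality whenever $\gamma<\theta\wedge1$.

Next, let $J\subset\nn$ be any set with density $\theta>0$, and take
$Z_j\sim{\rm Po}(\one_J(j)/j)$. By Theorem~\ref{periodic}, the proportion of
permutations of $n$ objects with all cycle lengths in $J$ is
\[
 \frac{\nu(n)p_\theta(1)+o(1)}n\,\exp\Bigl\{\sum_{j\in J,\ j\le n}\frac1j\Bigr\},
\]
and a uniformly chosen such permutation satisfies \eqref{PD}. The squarefree numbers,
for instance, satisfy both \cM\ and \cA, but their unbounded gaps rule out QLC.

Finally, the bound on the weights cannot be relaxed to $\theta_j\le K_j$ for any
positive sequence $K_j\to\infty$. Let $q_k$ be the $k$-th prime, and take Poisson $Z_j$
with $j\ex Z_j=\theta q_k\one\{q_k\mid j\}$ for $N_k<j\le N_{k+1}$, and $Z_j=0$ for
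$j\le N_1$. If $N_k$ grows fast enough, then $\theta_j\le K_j$, and \cM\ and \cA\ hold.
But $T_{N_k,N_{k+1}}$ is a multiple of $q_k$, so that \eqref{LLT} fails for some
$a_n=o(n)$.

\section{Technical bounds}

The first lemma shows that convolution with a smooth distribution detects only averages.
It plays the part of [BN, Lemma~5.2].

\begin{lemma}\label{average}
Let $h$ be a positive multiple of $q$, and let
$\omega:=\max\{D_d\colon q\mid d,\ 1\le d\le h\}$. Let $u$ be a sequence on $\nn$ with
$\|u\|_\infty\le A$, whose partial sums $S(k):=\sum_{j\ge0}u(k-jq)$ satisfy
$\|S\|_\infty\le Ah$.
\begin{enumerate}
\item[\rm(i)] We have $\|u*p\|_\infty\le2A(1+q)\omega$.
\item[\rm(ii)] If $q=1$, $h\le n$ and $\sum_{m>n}|u(m)|\le Ah$, then
$\|u*p\|_1\le2Ah+6An\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform distribution on $\{0,q,\dots,h-q\}$. Then
\[
 u*p=u*(p-\mu*p)+(q/h)\,S*\{p-p(\cdot-h)\},
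\]
and both differences have $\ell^1$ norm at most $2\omega$. This gives (i). For (ii),
apply the same identity to $u_1:=u\one_{[1,n]}-S(n)\one_{\{n\}}$. We have
$\|u-u_1\|_1\le2Ah$ and $\|u_1\|_1\le2An$, and the sequence of partial sums of $u_1$ has
$\ell^1$ norm at most $Ahn$.
\end{proof}

The counting argument in the next proof is a form of Vinogradov's lemma; compare Green
and Tao (2012, Lemma~3.2).

\begin{lemma}\label{arcs}
If \cD\ holds, there are $Q\in\nn$ and $c'>0$ such that
\[
 |\varphi_{a,n}(t)|\le C'\Bigl(\frac{a+1/\xi(t)}n\Bigr)^{c'}
\]
for all $0\le a<n$ and all $t$, where $\xi(t)$ is the distance from $t$ to the rationals
with denominator at most $Q$. If \cA\ holds, one can take $Q=1$.
\end{lemma}

\begin{proof}
Put $g_j:=\theta_j(1-\cos2\pi jt)\ge8\theta_j\|jt\|^2$. Since
$|\ex e^{2\pi itjZ_j}|^2\le1-2\pr[Z_j=0]g_j/j$ and $\pr[Z_j=0]\ge1-K/j$, we have
\[
 |\varphi_{a,n}(t)|\le C\exp\Bigl\{-\sum_{a<j\le n}g_j/j\Bigr\}.
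\]
By \eqref{abel}, it suffices to show that $\sum_{j\le x}g_j\ge c'x$ for all integers
$x\ge C'\vee1/\xi(t)$.

Set $\kappa:=\delta/(2K)$, $\eps:=\kappa^2/64$ and
$J:=\{1\le j\le x\colon\|jt\|\le\eps\}$. If $|J|<\kappa x$, the remaining $j\le x$ have
total weight at least $\delta x/2$, and so $\sum_{j\le x}g_j\ge4\eps^2\delta x$.

Suppose instead that $|J|\ge\kappa x\ge2$. Two elements of $J$ then differ by some
$k\le2/\kappa$, so that $\zeta:=\|kt\|\le2\eps$. Along each residue class modulo $k$,
the point $jt$ moves round the circle in steps of size $\zeta$. If $\zeta>0$, it visits
$[-\eps,\eps]$ in at most $\zeta x/k+2$ runs, each of at most $4\eps/\zeta$ terms. Hence
$\kappa x\le4\eps x+8k\eps/\zeta$, which gives $\zeta/k\le\kappa/(4x)$. Whether or not
$\zeta>0$, it follows that $t$ is within $\kappa/(4x)$ of a reduced fraction $b/k'$ with
$k'\le2/\kappa$. With $Q:=\lfloor2/\kappa\rfloor$, this contradicts $x\ge1/\xi(t)$, and
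the first assertion is proved.

If we know only that $x\ge1/\|t\|$, we still have $k'\ge2$. Let $\ell$ be a prime factor
of $k'$. For $j\le x$ with $\ell\nmid j$, we have $\|jt\|\ge1/k'-\kappa/4\ge\kappa/4$.
Only the finitely many primes $\ell\le2/\kappa$ can occur, so \cA\ gives
$\sum_{j\le x}g_j\ge c'x$ in this case too.
\end{proof}

The last lemma inverts the operator $\cS$ of \eqref{stein}.

\begin{lemma}\label{stable}
If $f$ is absolutely summable on $\zz_+$ and $\sum_rf(r)=0$, then
$\sup_rr|f(r)|\le C\sigma(f)$.
\end{lemma}

\begin{proof}
Write $\sigma:=\sigma(f)$. By \eqref{stein}, it suffices to bound the partial sums of
$f$ by $C\sigma$. Let $p^*$ be the distribution of $T_{0,n}$ when
$Z_j\sim{\rm Po}(\theta/j)$, so that $\cS p^*=0$. Choose $\alpha$ such that the partial
sums $G(r)$ of $g:=f-\alpha p^*$ satisfy $G(n)=0$.

For $1\le r\le n$, we have $(r+\theta)G(r-1)=rG(r)-\cS f(r)$. Downward induction gives
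$|G|\le\sigma/\theta$ on $[0,n]$. For $r>n$, we have
\[
 n|g(r)|\le\sigma+2\theta\max_{s<r}|G(s)|,
\]
so that the right side grows by a factor of at most $1+2\theta/n$ at each step. With
$L:=\lceil2\theta\rceil+2$, it follows that $n|g(r)|\le C\sigma$ for $n<r\le Ln$. Summing
absolute values in \eqref{stein} over $r>Ln$ gives
\[
 L\sum_{r>Ln}|g(r)|\le\sigma+\theta\sum_{r>(L-1)n}|g(r)|,
\]
and hence $\sum_{r>n}|g(r)|\le C\sigma$. Thus $\|G\|_\infty\le C\sigma$. Since
$G(r)\to-\alpha$, we also have $|\alpha|\le C\sigma$, which completes the proof.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip4pt

R.~Arratia, A.~D.~Barbour and S.~Tavar\'e (2003). \emph{Logarithmic combinatorial
structures: a probabilistic approach}. European Mathematical Society, Z\"urich.

A.~D.~Barbour and B.~Nietlispach (2011). Approximation by the Dickman distribution and
quasi-logarithmic combinatorial structures. \emph{Electron. J. Probab.} {\bf16}, paper
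29. arXiv:1007.5269.

A.~D.~Barbour and A.~P\'osfai (2010). Couplings for irregular combinatorial assemblies.
arXiv:1011.0309.

R.~de la Bret\`eche and G.~Tenenbaum (2021). On strong and almost sure local limit
theorems for a probabilistic model of the Dickman distribution. \emph{Lith. Math. J.}
{\bf61}, 301--311.

A.~Granville, A.~J.~Harper and K.~Soundararajan (2015). Mean values of multiplicative
functions over function fields. arXiv:1504.05409.

B.~Green and T.~Tao (2012). The quantitative behaviour of polynomial orbits on
nilmanifolds. \emph{Ann. of Math.} {\bf175}, 465--540.

G.~Hal\'asz (1968). \"Uber die Mittelwerte multiplikativer zahlentheoretischer
Funktionen. \emph{Acta Math. Acad. Sci. Hungar.} {\bf19}, 365--403.

J.~F.~C.~Kingman (1977). The population structure associated with the Ewens sampling
formula. \emph{Theoret. Population Biol.} {\bf11}, 274--283.

E.~Manstavi\v cius (2009). Strong convergence on weakly logarithmic combinatorial
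assemblies. arXiv:0903.1051.

E.~Manstavi\v cius (2012). On total variation approximations for random assemblies.
\emph{DMTCS Proc.} {\bf AQ}, 97--108.

W.~Rudin (1959). Some theorems on Fourier coefficients. \emph{Proc. Amer. Math. Soc.}
{\bf10}, 855--859.

A.~L.~Yakymiv (2010). A limit theorem for the logarithm of the order of a random
$A$-permutation. \emph{Diskret. Mat.} {\bf22}(1), 126--149.

\endgroup
\end{document}
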